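\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Coherence in $L^p$ and Pisot numbers]{Coherent sets of frequencies in $L^p$ and Pisot numbers}
\author{Claude}
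\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of frequencies is coherent if each trigonometric sum with these frequencies is controlled by its values on a fixed compact set. More than fifty years ago Meyer showed that the sums of distinct powers of $\theta>2$ form a coherent set exactly if $\theta$ is a Pisot number. More recently he introduced $p$-coherent sets, which are defined by local $L^p$ norms and an arbitrary weight. We determine all pairs $(\theta,p)$ for which the sums of distinct powers of $\theta$ form a $p$-coherent set: either $\theta$ is a Pisot number, or $p$ is an even integer and $\theta\ge p/2+1$. In particular, coherence for two exponents does not imply coherence for the exponents between them. We also prove that for $p\ne2$ the $\beta$-integers are $p$-coherent only if $\beta$ is a Pisot number, and that a self-affine Delone set is $p$-coherent only if it is a Meyer set. The proofs transfer local $L^p$ estimates from trigonometric sums to Riesz products with very small frequencies. Such frequencies are supplied by a theorem of Feng on polynomials with bounded integer coefficients.
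\end{abstract}


\maketitle

\section{Introduction}

Let $\Lambda$ be a nonempty subset of $\R^n$ and write $e(t)=\exp(2\pi i t)$. We denote by $\T_\Lambda$ the space of all finite \emph{trigonometric sums}
\[
P(x)=\sum_{\lambda\in\Lambda}c_\lambda e(\lambda\cdot x)\qquad(c_\lambda\in\C).
\]
The set $\Lambda$ is called a \emph{coherent set of frequencies} if there are a compact set $K$ and a constant $C$ such that $\sup_{\R^n}|P|\le C\sup_K|P|$ holds for each $P\in\T_\Lambda$. This property goes back to the work of Kahane~\cite{Kahane:57} on mean periodic functions. Lattices are coherent by periodicity, and Meyer~\cite{Meyer:72} discovered that the same is true for the aperiodic sets that are now named after him.

Interesting examples come from numeration. For a real number $\theta>1$ and an integer $m\ge1$ put
\begin{equation}\label{eq:Lambda}
\Lambda_{\theta,m}=\bigg\{\sum_{j=0}^{k}\eps_j\theta^j\;:\;k\ge0,\ \eps_j\in\{0,\ldots,m\}\bigg\},\qquad \Lambda_\theta=\Lambda_{\theta,1}.
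\end{equation}
Recall that a \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates lie in the open unit disk (the integers $2,3,\ldots$ are included). By a classical theorem of Meyer, for $\theta>2$ the set $\Lambda_\theta$ is coherent if and only if $\theta$ is a Pisot number (see~\cite{Meyer:72}).

In \cite{Meyer:20} Meyer studies a much weaker property, in which the supremum is replaced by an $L^p$ norm and the constant may depend on the position. Let $B(y)$ be the closed ball of radius $1$ around $y$ and let $p\in[1,\infty]$. Then $\Lambda$ is called \emph{$p$-coherent} if there are a compact set $K\subset\R^n$ and a continuous weight $\omega:\R^n\to[1,\infty)$ such that
\begin{equation}\label{eq:coherent}
\|P\|_{L^p(B(y))}\le\omega(y)\,\|P\|_{L^p(K)}\qquad(P\in\T_\Lambda,\ y\in\R^n),
\end{equation}
where for $p=\infty$ the norms are suprema. Nothing is assumed on the growth of $\omega$. If $\omega$ can be chosen to be constant we say that $\Lambda$ is \emph{uniformly $p$-coherent}.

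Two sufficient conditions are known and easy to derive (see Lemma~\ref{lem:sufficient}). Firstly, a coherent set is uniformly $p$-coherent for all $p$. Secondly, by inequalities of Ingham~\cite{Ingham:36} and Kahane~\cite{Kahane:62}, each uniformly discrete set is uniformly $2$-coherent, and passing from $P$ to a power of $P$ gives a criterion for each even exponent. Thus the arithmetic nature of $\theta>2$ is irrelevant for $p=2$, whereas it is decisive in Meyer's theorem. This raises the problem of finding all pairs $(\theta,p)$ for which $\Lambda_\theta$ is $p$-coherent. To our knowledge this problem has remained open.

The difficulty lies in the necessary conditions. For $p=\infty$ one can test \eqref{eq:coherent} on translates of the products $\prod_{j<k}(1+e(\theta^jx))$, which have a peak of height $2^k$. However, this peak has width about $\theta^{-k}$, so that it contributes about $2^{kp}\theta^{-k}$ to the integral of the $p$-th power. If $p$ is finite and $\theta$ is large, this contribution is negligible. We therefore use test functions of a different kind. Each of their factors has boundedly many frequencies, and these frequencies almost satisfy an additive relation. If $p$ is not an even integer, the $p$-th power of the modulus detects relations of any length. This observation underlies the equimeasurability theorem of Plotkin~\cite{Plotkin:74} and Rudin~\cite{Rudin:76}. Amplifying a small gain by taking products is a device familiar from the Hardy--Littlewood majorant problem (see {\it e.g.}~Bachelis~\cite{Bachelis:73}).

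Approximate relations in $\Lambda_{\theta,m}$ correspond to small values at $\theta$ of polynomials with bounded integer coefficients. Bugeaud~\cite{Bugeaud:96} used such values to characterize Pisot numbers. Building on work of Akiyama and Komornik~\cite{AK:13}, Feng~\cite{Feng:16} found the exact bound on the coefficients from which on they exist.

The purpose of this paper is to solve the above problem for all $\theta$, $m$, and $p$. We prove that $\Lambda_{\theta,m}$ is $p$-coherent if and only if $\theta$ is a Pisot number, or $p$ is an even integer and $\theta\ge mp/2+1$ (see Theorem~\ref{thm:main}). The same method applies to $\beta$-integers, to self-affine Delone sets and, for constant weights, to all repetitive sets of finite local complexity. For these sets $p=2$ turns out to be the only exceptional exponent (see Theorem~\ref{thm:dense}).

\section{Preliminaries}

A subset of $\R^n$ is \emph{uniformly discrete} if the distances between its points are bounded away from $0$, \emph{relatively dense} if it meets each ball of some fixed radius, and \emph{locally finite} if it has finitely many points in each ball. It has \emph{positive upper density} if for some $c>0$ it has at least $cR^n$ points in the ball of radius $R$ around $0$ for arbitrarily large $R$. A real square matrix is \emph{expanding} if all its eigenvalues are greater than $1$ in modulus.

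For a nonempty set $\Lambda\subset\R^n$ and an integer $s\ge1$ we put
\[
\Delta_s(\Lambda)=\{\lambda_1+\cdots+\lambda_s-\lambda_{s+1}-\cdots-\lambda_{2s}\;:\;\lambda_1,\ldots,\lambda_{2s}\in\Lambda\}.
\]
This set increases with $s$ and does not change if $\Lambda$ is translated. We call $\Lambda$ \emph{$s$-separated} if $0$ is an isolated point of $\Delta_s(\Lambda)$, {\it i.e.}, if the $s$-fold sumset $\Lambda+\cdots+\Lambda$ is uniformly discrete. A \emph{Meyer set} is a relatively dense set $\Lambda$ for which $\Lambda-\Lambda$ is uniformly discrete. In other words, it is a relatively dense $2$-separated set. For the equivalence of this definition with the original one we refer to Lagarias~\cite{Lagarias:96} and Moody~\cite{Moody:97}.

We will use the following three results.

\begin{theorem}[Meyer~\cite{Meyer:72}]\label{thm:meyer}
Each Meyer set is a coherent set of frequencies.
\end{theorem}

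\begin{theorem}[Ingham~\cite{Ingham:36}, Kahane~\cite{Kahane:62}]\label{thm:ingham}
If $\Lambda\subset\R^n$ is uniformly discrete, then there are a closed ball $K$ and a constant $C$ such that each $P=\sum c_\lambda e(\lambda\cdot x)\in\T_\Lambda$ satisfies
\[
\frac1C\int_{B(y)}|P|^2\le\sum|c_\lambda|^2\le C\int_K|P|^2\qquad(y\in\R^n).
\]
\end{theorem}

\begin{theorem}[Feng~\cite{Feng:16}]\label{thm:feng}
Let $\theta>1$ and let $h\ge1$ be an integer. The set
\[
Y_h(\theta)=\bigg\{\sum_{j=0}^k\eps_j\theta^j\;:\;k\ge0,\ \eps_j\in\{-h,\ldots,h\}\bigg\}
\]
is dense in $\R$ if and only if $\theta<h+1$ and $\theta$ is not a Pisot number.
\end{theorem}

The first two theorems yield the sufficient conditions mentioned in the introduction. We recall the short proofs.

\begin{lemma}\label{lem:sufficient}
Let $\Lambda\subset\R^n$ be nonempty.
\begin{enumerate}
\item\label{it:s1} If $\Lambda$ is (uniformly) $\infty$-coherent, then it is (uniformly) $p$-coherent for each $p\in[1,\infty]$.
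\item\label{it:s2} If $\Lambda$ is contained in a Meyer set, then it is uniformly $p$-coherent for each $p\in[1,\infty]$.
\item\label{it:s3} If $\Lambda$ is $s$-separated, then it is uniformly $2s$-coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:coherent} holds for $p=\infty$. By the theorems of Hahn--Banach and Riesz, for each $y$ there is a complex measure $\mu_y$ on $K$ of total variation at most $\omega(y)$ such that $P(y)=\int P\,d\mu_y$ for all $P\in\T_\Lambda$. As $\T_\Lambda$ is invariant under translations, we get $P(y+t)=\int P(x+t)\,d\mu_y(x)$ for all $t$. Minkowski's inequality now gives $\|P\|_{L^p(B(y))}\le\omega(y)\|P\|_{L^p(K+B(0))}$, which proves~(\ref{it:s1}).

Since \eqref{eq:coherent} is inherited by subsets, (\ref{it:s2}) follows from (\ref{it:s1}) and Theorem~\ref{thm:meyer}. For (\ref{it:s3}) apply Theorem~\ref{thm:ingham} to $P^s$, whose frequencies lie in the $s$-fold sumset of $\Lambda$.
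\end{proof}

Theorem~\ref{thm:feng} tells us which of the sets \eqref{eq:Lambda} are $s$-separated.

\begin{lemma}\label{lem:spectrum}
The set $\Lambda_{\theta,m}$ is $s$-separated if and only if $\theta$ is a Pisot number or $\theta\ge sm+1$.
\end{lemma}

\begin{proof}
We have $\Delta_s(\Lambda_{\theta,m})=Y_h(\theta)$ with $h=sm$, so the condition is necessary by Theorem~\ref{thm:feng}. If $\theta\ge h+1$, a sum $\sum_{j\le k}\eps_j\theta^j$ with $|\eps_j|\le h$ and $\eps_k\ne0$ has modulus at least $\theta^k-h(\theta^k-1)/(\theta-1)\ge1$. If $\theta$ is a Pisot number, each nonzero $y\in Y_h(\theta)$ is an algebraic integer whose image under the embedding $\theta\mapsto\theta'\neq\theta$ is bounded by $h/(1-|\theta'|)$. As the norm of $y$ is a nonzero integer, $|y|$ is bounded away from $0$.
\end{proof}

For sets of positive density all separation properties with $s\ge2$ agree. In the relatively dense case this follows from~\cite{Lagarias:96}; for the use of additive combinatorics in this context see also Konieczny~\cite{Konieczny:23}.

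\begin{lemma}\label{lem:plunnecke}
The following assertions hold.
\begin{enumerate}
\item\label{it:p1} A $2$-separated set $\Gamma\subset\R^n$ of positive upper density is $s$-separated for each $s\ge1$.
\item\label{it:p2} If $\Lambda$ contains a Meyer set and $\Lambda-\Lambda$ is locally finite, then $\Lambda$ is a Meyer set.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Pl\"unnecke--Ruzsa inequality (see \cite[Section~6.5]{TV:06}). It states that if a finite set $A$ satisfies $\#(A+A)\le C\#A$, then there are at most $C^{k+l}\#A$ elements of the form $a_1+\cdots+a_k-a_{k+1}-\cdots-a_{k+l}$ with $a_i\in A$.

Put $A_R=\{\gamma\in\Gamma:|\gamma|\le R\}$. Since $\Gamma+\Gamma$ is uniformly discrete and $\Gamma$ has positive upper density, there is $C$ such that $\#(A_R+A_R)\le C\#A_R$ holds for arbitrarily large $R$. Let $\eta>0$ be a lower bound for the distances between the points of $\Gamma$, and let $E$ be a finite set of elements of $\Delta_s(\Gamma)$ of norm less than $\eta/2$. For large $R$ we have $E\subset\Delta_s(A_R)$. Moreover, the sets $A_R+\delta$ with $\delta\in E$ are pairwise disjoint. Hence, for a suitable $R$,
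\[
\#E\cdot\#A_R\le\#(A_R+\Delta_s(A_R))\le C^{2s+1}\#A_R.
\]
Thus $\Delta_s(\Gamma)$ has only finitely many elements of norm less than $\eta/2$, and (\ref{it:p1}) follows.

To show (\ref{it:p2}) let $\Gamma\subset\Lambda$ be a Meyer set. Each point of $\Lambda$ is within bounded distance of $\Gamma$, so $\Lambda\subset\Gamma+F$ for a finite set $F\subset\Lambda-\Lambda$. By (\ref{it:p1}) the set $\Gamma$ is $4$-separated, which means that $\Delta_2(\Gamma)$ is uniformly discrete. Therefore $\Delta_2(\Lambda)\subset\Delta_2(\Gamma)+\Delta_2(F)$ is locally finite.
\end{proof}

\section{Sumsets and Riesz products}

In this section we show that the estimate \eqref{eq:coherent} carries over to certain Riesz products whose frequencies need not belong to $\Lambda-\Lambda$. We call an exponent $p$ \emph{$s$-admissible} if
\[
1\le p<\infty\quad\hbox{and}\quad p\notin\{2,4,\ldots,2s-2\}.
\]
Thus the exponent $2s$ is $s$-admissible, each finite $p\ne2$ is $2$-admissible, and a finite exponent that is not an even integer is $s$-admissible for all $s$. The mean value of an almost periodic function $F$ on $\R^n$ is denoted by
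\[
\M(F)=\lim_{T\to\infty}\frac1{(2T)^n}\int_{[-T,T]^n}F(u)\,du.
\]
In the next lemma it is essential that the constant depends neither on $A$ nor on $\delta$.

\begin{lemma}\label{lem:coefficient}
Let $p$ be $s$-admissible. There is a constant $\kappa=\kappa(p,s)\in(0,1)$ such that for each $A\subset\R^n$ and each $\delta\in\Delta_s(A)$ there exists $R\in\T_A$ with
\[
\M(|R|^p)=1\quad\hbox{and}\quad\big|\M\big(|R(x)|^pe(-\delta\cdot x)\big)\big|\ge\kappa.
\]
\end{lemma}

\begin{proof}
Write $\delta=a_1+\cdots+a_s-a_{s+1}-\cdots-a_{2s}$ with elements $a_j\in A$, which need not be distinct. Put $r=2s-1$ and $\xi_j=a_j-a_{2s}$ for $1\le j\le r$. For $c$ in the polydisk $U=\{c\in\C^r:\max_j|c_j|\le1/(2r)\}$ define
\[
R_c(x)=e(a_{2s}\cdot x)\Big(1+\sum_{j=1}^rc_je(\xi_j\cdot x)\Big).
\]
Then $R_c\in\T_A$ and $1/2\le|R_c|\le3/2$. We expand $|1+w|^p=(1+w)^{p/2}(1+\overline w)^{p/2}$ by the binomial series. In multi-index notation this gives
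\begin{equation}\label{eq:expansion}
|R_c(x)|^p=\sum_{\alpha,\alpha'\in\N_0^r}\gamma_\alpha\gamma_{\alpha'}\,c^\alpha\overline c^{\,\alpha'}e\Big(\sum_{j=1}^r(\alpha_j-\alpha'_j)\,\xi_j\cdot x\Big),\qquad\gamma_\alpha=\binom{p/2}{|\alpha|}\frac{|\alpha|!}{\alpha!}.
\end{equation}
The series converges absolutely and uniformly in $c\in U$ and $x\in\R^n$ because
\begin{equation}\label{eq:majorant}
\sum_{\alpha\in\N_0^r}|\gamma_\alpha|(2r)^{-|\alpha|}=\sum_{k\ge0}\bigg|\binom{p/2}{k}\bigg|2^{-k}<\infty.
\end{equation}
For a set $E\subset\N_0^r\times\N_0^r$ put
\[
\Phi_E(c)=\sum_{(\alpha,\alpha')\in E}\gamma_\alpha\gamma_{\alpha'}\,c^\alpha\overline c^{\,\alpha'}\qquad(c\in U).
\]
By \eqref{eq:expansion} we have $\M(|R_c(x)|^pe(-\delta\cdot x))=\Phi_{E_0}(c)$, where $E_0$ is the set of all pairs $(\alpha,\alpha')$ satisfying $\sum_j(\alpha_j-\alpha'_j)\xi_j=\delta$. This set contains the pair $(\sigma,\sigma')$, where $\sigma=(1,\ldots,1,0,\ldots,0)$ has $s$ entries $1$ and $\sigma'=(0,\ldots,0,1,\ldots,1)$ has $s-1$ entries $1$. Since $p$ is $s$-admissible, the numbers
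\[
\gamma_\sigma=\prod_{i=0}^{s-1}\Big(\frac p2-i\Big)\quad\hbox{and}\quad\gamma_{\sigma'}=\prod_{i=0}^{s-2}\Big(\frac p2-i\Big)
\]
are nonzero.

Let $\mathcal E$ be the collection of all subsets of $\N_0^r\times\N_0^r$ that contain $(\sigma,\sigma')$. Identifying sets with their characteristic functions we equip $\mathcal E$ with the product topology, which makes it compact. By \eqref{eq:majorant} the function $E\mapsto\max_U|\Phi_E|$ is continuous on $\mathcal E$. It has no zero, since a convergent power series in $c$ and $\overline c$ with a nonzero coefficient cannot vanish identically on $U$. Thus it has a minimum $\kappa_0>0$, which depends only on $p$ and $s$. Choose $c\in U$ with $|\Phi_{E_0}(c)|\ge\kappa_0$. Then $R=\M(|R_c|^p)^{-1/p}R_c$ has the required properties with $\kappa=\min\{1/2,(2/3)^p\kappa_0\}$.
\end{proof}

We have no control over the other Fourier coefficients of $|R|^p$. However, they can be removed by averaging over translates.

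\begin{proposition}\label{prop:riesz}
Let $p$ be $s$-admissible, let $\kappa$ be as in Lemma~\ref{lem:coefficient}, and assume that $\Lambda$ satisfies \eqref{eq:coherent}. Suppose that $\Lambda$ contains a translate of a sumset $A_1+\cdots+A_J$, and choose $\delta_j\in\Delta_s(A_j)\setminus\{0\}$ for $1\le j\le J$. Then the Riesz product
\begin{equation}\label{eq:W}
W(x)=\prod_{j=1}^J\big(1-\kappa\cos(2\pi\delta_j\cdot x)\big)
\end{equation}
satisfies
\begin{equation}\label{eq:riesz}
\int_{B(y)}W\le\omega(y)^p\int_KW\qquad(y\in\R^n).
\end{equation}
\end{proposition}

\begin{proof}
Let $R_j\in\T_{A_j}$ be the sum associated with $\delta_j$ by Lemma~\ref{lem:coefficient}. Set $F_j=|R_j|^p$ and $b_j=\M(F_j(x)e(-\delta_j\cdot x))$. As $|b_j|\ge\kappa$, the function
\[
k_j(u)=1-\mathrm{Re}\Big(\frac{\kappa}{b_j}\,e(-\delta_j\cdot u)\Big)
\]
is nonnegative. Since $F_j$ is real and has mean value $1$, for each $x\in\R^n$ we obtain
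\begin{equation}\label{eq:average}
\lim_{T\to\infty}\frac1{(2T)^n}\int_{[-T,T]^n}F_j(x+u)k_j(u)\,du=1-\mathrm{Re}\Big(\frac\kappa{b_j}\,b_je(\delta_j\cdot x)\Big)=1-\kappa\cos(2\pi\delta_j\cdot x).
\end{equation}
Choose $t$ with $t+A_1+\cdots+A_J\subset\Lambda$. For all $u_1,\ldots,u_J\in\R^n$ the function $e(t\cdot x)\prod_jR_j(x+u_j)$ belongs to $\T_\Lambda$. Thus \eqref{eq:coherent} yields
\[
\int_{B(y)}\prod_{j=1}^JF_j(x+u_j)\,dx\le\omega(y)^p\int_K\prod_{j=1}^JF_j(x+u_j)\,dx.
\]
Multiply this by $k_1(u_1)\cdots k_J(u_J)\ge0$ and average each $u_j$ over $[-T,T]^n$. By Fubini's theorem the integrand on either side becomes the product of the $J$ averages occurring in \eqref{eq:average}. These are uniformly bounded, so \eqref{eq:riesz} follows for $T\to\infty$ by dominated convergence.
\end{proof}

\section{Separation of return vectors}

If the frequencies $\delta_j$ are small, the product \eqref{eq:W} is at most $1$ on $K$, while it can be exponentially large elsewhere. We now turn this into necessary conditions for $p$-coherence. They are expressed in terms of the sets of \emph{return vectors}
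\[
\Ret(S)=\{t\in\R^n\;:\;S+t\subset\Lambda\},
\]
where $S$ always stands for a nonempty finite subset of $\Lambda$.

\begin{proposition}\label{prop:return}
Let $\Lambda\subset\R^n$ be nonempty and let $p$ be $s$-admissible.
\begin{enumerate}
\item\label{it:r1} If $\Lambda$ is $p$-coherent, then $0$ is an isolated point of $\bigcap_S\overline{\Delta_s(\Ret(S))}$.
\item\label{it:r2} If $\Lambda$ is uniformly $p$-coherent, then $\Ret(S)$ is $s$-separated for some $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ and $\omega$ be as in \eqref{eq:coherent} and fix $\rho\ge1$ with $|x|\le\rho$ for all $x\in K$. Both parts rest on the following construction. Start with $S_0=\{\lambda\}$ for some $\lambda\in\Lambda$. If a finite set $S_{j-1}\subset\Lambda$ has been defined, pick
\begin{equation}\label{eq:choice}
\delta_j\in\Delta_s(\Ret(S_{j-1}))\setminus\{0\}.
\end{equation}
Then choose a finite set $A_j\subset\Ret(S_{j-1})$ with $\delta_j\in\Delta_s(A_j)$ and put $S_j=S_{j-1}+A_j$. This is again a finite subset of $\Lambda$. After $J$ steps we have $\lambda+A_1+\cdots+A_J\subset\Lambda$. By Proposition~\ref{prop:riesz}, the estimate \eqref{eq:riesz} therefore holds for all frequencies $\delta_1,\ldots,\delta_J$ obtained in this way.

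Assume that the conclusion of (\ref{it:r1}) fails. Then the intersection contains a vector $\delta$ with $0<|\delta|\le1/(4\rho)$. In each step \eqref{eq:choice} we may take $\delta_j$ as close to $\delta$ as we wish. Keeping $J$ fixed and passing to the limit in \eqref{eq:riesz} we get
\[
\int_{B(y)}\big(1-\kappa\cos(2\pi\delta\cdot x)\big)^J\,dx\le\omega(y)^p\int_K\big(1-\kappa\cos(2\pi\delta\cdot x)\big)^J\,dx\le\omega(y)^p\vol(K),
\]
because $|\delta\cdot x|\le1/4$ on $K$. Now take $y=\delta/(2|\delta|^2)$, which does not depend on $J$. Since $\delta\cdot y=1/2$, the integrand on the left is at least $(1+\kappa/2)^J$ on a fixed neighborhood of $y$. For $J\to\infty$ this is a contradiction.

Next let $\omega$ be constant and assume that none of the sets $\Ret(S)$ is $s$-separated. Then in \eqref{eq:choice} we can achieve that
\[
|\delta_1|\le\frac1{12\rho}\quad\hbox{and}\quad|\delta_{j+1}|\le\frac{|\delta_j|}{10}\qquad(1\le j<J).
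\]
In particular, $W\le1$ on $K$. Successively for $j=J,J-1,\ldots,1$ choose a real multiple $v_j$ of $\delta_j$ with
\[
|v_j|\le\frac1{2|\delta_j|}\quad\hbox{and}\quad\delta_j\cdot(v_j+\cdots+v_J)\in\frac12+\Z,
\]
and set $y=v_1+\cdots+v_J$. For $x\in B(y)$ the distance from $\delta_j\cdot x$ to $\frac12+\Z$ is at most
\[
|\delta_j|+\sum_{i<j}\frac{|\delta_j|}{2|\delta_i|}\le\frac1{12}+\frac1{18}<\frac16.
\]
Hence, $W\ge(1+\kappa/2)^J$ on $B(y)$, and \eqref{eq:riesz} gives $(1+\kappa/2)^J\vol(B(0))\le\omega^p\vol(K)$. This is false for large $J$, which proves (\ref{it:r2}).
\end{proof}

For self-similar sets a tiny relation can be enlarged to any prescribed order of magnitude. This is the reason why the weight plays no role for them.

\begin{corollary}\label{cor:rescale}
Let $Q$ be an expanding $n\times n$ matrix and let $\Lambda,\Gamma\subset\R^n$ be nonempty. Suppose that for each $S$ there is $k_0(S)$ such that $\Ret(S)$ contains a translate of $Q^k\Gamma$ for each $k\ge k_0(S)$. If $\Lambda$ is $p$-coherent for an $s$-admissible exponent $p$, then $\Gamma$ is $s$-separated.
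\end{corollary}

\begin{proof}
Otherwise there are nonzero vectors $\eta_\nu\in\Delta_s(\Gamma)$ with $\eta_\nu\to0$. Given $\eps>0$, let $k_\nu\ge0$ be minimal with $|Q^{k_\nu}\eta_\nu|\ge\eps$. Then $k_\nu\to\infty$, and for large $\nu$ the minimality gives $|Q^{k_\nu}\eta_\nu|\le\|Q\|\eps$. Thus a subsequence of $(Q^{k_\nu}\eta_\nu)$ converges to a vector $\delta$ with $\eps\le|\delta|\le\|Q\|\eps$. For each $S$ and all large $\nu$ we have
\[
Q^{k_\nu}\eta_\nu\in\Delta_s(Q^{k_\nu}\Gamma)\subset\Delta_s(\Ret(S)).
\]
Therefore $\delta\in\bigcap_S\overline{\Delta_s(\Ret(S))}$. As $\eps$ was arbitrary, this contradicts Proposition~\ref{prop:return}~(\ref{it:r1}).
\end{proof}

\section{The main results}

We can now give the complete list of parameters for which the sets \eqref{eq:Lambda} are $p$-coherent.

\begin{theorem}\label{thm:main}
Let $\theta>1$ be a real number, let $m\ge1$ be an integer, and let $p\in[1,\infty]$. Then $\Lambda_{\theta,m}$ is $p$-coherent if and only if
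\begin{itemize}
\item $\theta$ is a Pisot number, or
\item $p$ is an even integer and $\theta\ge mp/2+1$.
\end{itemize}
In both cases $\Lambda_{\theta,m}$ is even uniformly $p$-coherent.
\end{theorem}

Our second theorem concerns three classes of denser sets. For $\beta>1$ the set $\Z_\beta^+$ of nonnegative \emph{$\beta$-integers} ({\it cf.}~\cite{BFGK:98,Renyi:57}) consists of the finite sums $x=\sum_{j\ge0}x_j\beta^j$ with integer digits $x_j\ge0$ that satisfy the greedy condition
\begin{equation}\label{eq:greedy}
\sum_{j<i}x_j\beta^j<\beta^i\qquad(i\ge0).
\end{equation}
The digits are uniquely determined by $x$.

A set $\Lambda\subset\R^n$ has \emph{finite local complexity} if $\Lambda-\Lambda$ is locally finite. We call a nonempty set $\Lambda$ \emph{repetitive} if all the sets $\Ret(S)$ are relatively dense.

Finally, let $\Lambda=\Lambda_1\cup\cdots\cup\Lambda_r$ have finite local complexity, where the sets $\Lambda_i$ are relatively dense and satisfy
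\begin{equation}\label{eq:substitution}
\Lambda_i=\bigcup_{j=1}^r(Q\Lambda_j+D_{ij})\qquad(1\le i\le r)
\end{equation}
with an expanding matrix $Q$ and finite, possibly empty, sets $D_{ij}$. Iterating \eqref{eq:substitution} gives equations $\Lambda_i=\bigcup_j(Q^k\Lambda_j+D_{ij}^{(k)})$ with finite sets $D_{ij}^{(k)}$. We call $\Lambda$ a \emph{self-affine Delone set} if each finite subset of $\Lambda$ has a translate in $\bigcup_iD_{i1}^{(k)}$ for all large $k$. The reference points of the tiles of a repetitive self-affine tiling of finite local complexity form such a set, because each patch occurs in all sufficiently large supertiles (see {\it e.g.}~\cite{LMS:03}).

\begin{theorem}\label{thm:dense}
Let $p\in[1,\infty]$ with $p\ne2$.
\begin{enumerate}
\item\label{it:d1} For $\beta>1$ the set $\Z_\beta^+$ is $p$-coherent if and only if $\beta$ is a Pisot number.
\item\label{it:d2} A self-affine Delone set is $p$-coherent if and only if it is a Meyer set.
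\item\label{it:d3} A repetitive set of finite local complexity is uniformly $p$-coherent if and only if it is a Meyer set.
\end{enumerate}
\end{theorem}

\begin{remark}
In both theorems the sufficiency of the conditions follows from known results; our contribution is their necessity. For self-affine tilings the condition in (\ref{it:d2}) can often be read off from $Q$. Indeed, if $Q$ is diagonalizable over $\C$ and its eigenvalues are algebraic conjugates of the same multiplicity, Lee and Solomyak~\cite{LS:12} show that the Meyer property holds if and only if these eigenvalues form a Pisot family.
\end{remark}

We prepare the proofs by two auxiliary results. The first one treats digit systems in any dimension. For an expanding $n\times n$ matrix $Q$ and a finite set $D\subset\R^n$ containing $0$ put
\[
D_k=D+QD+\cdots+Q^{k-1}D\quad\hbox{and}\quad\Lambda(Q,D)=\bigcup_{k\ge1}D_k.
\]

\begin{proposition}\label{prop:digits}
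Let $\Lambda=\Lambda(Q,D)$.
\begin{enumerate}
\item\label{it:g1} For each integer $s\ge1$ the set $\Lambda$ is $2s$-coherent if and only if it is $s$-separated.
\item\label{it:g2} If $p\in[1,\infty]$ is not an even integer, then $\Lambda$ is $p$-coherent if and only if it is $s$-separated for all $s\ge1$. In this case $\Lambda$ is contained in a Meyer set.
\end{enumerate}
Whenever $\Lambda$ is $p$-coherent, it is uniformly $p$-coherent.
\end{proposition}

\begin{proof}
Each finite set $S\subset\Lambda$ lies in $D_k$ for all large $k$, and $D_k+Q^k\Lambda\subset\Lambda$. Thus Corollary~\ref{cor:rescale} applies with $\Gamma=\Lambda$. Since $2s$ is $s$-admissible, this gives the necessity in (\ref{it:g1}). The sufficiency, with a constant weight, is Lemma~\ref{lem:sufficient}~(\ref{it:s3}).

For the necessity in (\ref{it:g2}) we may replace $p=\infty$ by $p=1$ in view of Lemma~\ref{lem:sufficient}~(\ref{it:s1}). Then $p$ is $s$-admissible for all $s$, and the corollary applies again. By Lemma~\ref{lem:sufficient}~(\ref{it:s2}) it remains to show that $\Lambda$ lies in a Meyer set if it is $s$-separated for all $s$.

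Let $V$ be the linear span of $\Lambda$. Then $QV=V$, and $V$ is spanned by $D_k$ for some $k$. The group $G$ generated by $D_k$ satisfies $U+G=V$ for a sufficiently large open ball $U$ of $V$ centered at $0$. As $Q^kU$ is bounded, there is a finite set $E\subset G$ with $Q^kU\subset U+E$. Since $0\in D_k$, we have $E\subset\Delta_s(D_k)$ for some $s$. By induction,
\[
Q^{jk}U\subset U+E+Q^kE+\cdots+Q^{(j-1)k}E\subset U+\Delta_s(\Lambda)\qquad(j\ge1).
\]
The sets $Q^{jk}U$ cover $V$ because $Q$ is expanding. Hence, $\Delta_s(\Lambda)$ is relatively dense in $V$. It contains $\Lambda$, and it is $2$-separated because $\Delta_2(\Delta_s(\Lambda))=\Delta_{4s}(\Lambda)$. Adding a lattice of the orthogonal complement of $V$ we obtain a Meyer set in $\R^n$ that contains $\Lambda$.
\end{proof}

Digit strings of $\beta$-integers cannot be concatenated freely. We therefore single out a subset for which concatenation causes no problems. Call $x\in\Z_\beta^+$ \emph{full} if its digits satisfy
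\begin{equation}\label{eq:full}
\sum_{j<i}x_j\beta^j+1\le\beta^i\qquad(i\ge0),
\end{equation}
and let $\Gamma_\beta$ be the set of full $\beta$-integers. Note that $0\in\Gamma_\beta$.

\begin{lemma}\label{lem:full}
For each $\beta>1$ the following assertions hold.
\begin{enumerate}
\item\label{it:f1} If $a\in\Z_\beta^+$ and $a<\beta^k$ with $k\ge0$, then $a+\beta^k\Gamma_\beta\subset\Z_\beta^+$. If, moreover, $a$ is full, then $a+\beta^k\Gamma_\beta\subset\Gamma_\beta$.
\item\label{it:f2} The set $\Gamma_\beta$ has positive upper density.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Gamma_\beta$. The digits $a_j$ of $a$ vanish for $j\ge k$, so $a+\beta^kx$ is represented by the digits $a_0,\ldots,a_{k-1},x_0,x_1,\ldots$. For $i\le k$ the conditions \eqref{eq:greedy} and \eqref{eq:full} on this string are the same as those on $a$. For $i>k$ we use that $x$ is full and get
\[
a+\beta^k\sum_{j<i-k}x_j\beta^j\le a-\beta^k+\beta^i.
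\]
The right hand side is less than $\beta^i$, and it is at most $\beta^i-1$ if $a$ is full. This proves (\ref{it:f1}).

Let $N_k$ and $F_k$ be the number of elements of $\Z_\beta^+$ and $\Gamma_\beta$, respectively, in $[0,\beta^k)$. By the greedy algorithm, the intervals $[x,x+1)$ with $x\in\Z_\beta^+\cap[0,\beta^k)$ cover $[0,\beta^k)$, so $N_k\ge\beta^k$. Splitting off the digit at position $0$, we can write each element of $\Z_\beta^+\cap[0,\beta^{k+1})$ as $\beta x+d$ with $x\in\Z_\beta^+\cap[0,\beta^k)$. If $d$ is not the largest digit that can be appended to $x$, then \eqref{eq:greedy} also holds with $d+1$ in place of $d$, and $\beta x+d$ is full. Thus $N_{k+1}\le N_k+F_{k+1}$ and, since $N_0=1$,
\[
\beta^k\le1+F_1+\cdots+F_k\qquad(k\ge1).
\]
Consequently, $F_k/\beta^k$ does not tend to $0$, which is (\ref{it:f2}).
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
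We have $\Lambda_{\theta,m}=\Lambda(\theta,\{0,\ldots,m\})$. By Lemma~\ref{lem:spectrum} this set is $s$-separated if and only if $\theta$ is a Pisot number or $\theta\ge sm+1$. In particular, it is $s$-separated for all $s$ if and only if $\theta$ is a Pisot number. The theorem now follows from Proposition~\ref{prop:digits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The conditions are sufficient by Lemma~\ref{lem:sufficient}~(\ref{it:s2}) and, as $\Z_\beta^+\subset\Lambda_{\beta,\lfloor\beta\rfloor}$, by Theorem~\ref{thm:main}. In the proof of their necessity we may replace $p=\infty$ by $p=1$ because of Lemma~\ref{lem:sufficient}~(\ref{it:s1}). Thus we assume that $p$ is $2$-admissible.

Let $\Z_\beta^+$ be $p$-coherent. By Lemma~\ref{lem:full}~(\ref{it:f1}) we can apply Corollary~\ref{cor:rescale} with $\Gamma=\Gamma_\beta$ and see that $\Gamma_\beta$ is $2$-separated. By Lemmas~\ref{lem:full}~(\ref{it:f2}) and~\ref{lem:plunnecke}~(\ref{it:p1}) it is then $s$-separated for all $s$. Fix a positive element $a\in\Gamma_\beta$. For each $k$ with $\beta^k>a$ we have $\{0,a\}+\beta^k\Gamma_\beta\subset\Gamma_\beta$ and, by induction, $a\Lambda_{\beta^k}\subset\Gamma_\beta$. Lemma~\ref{lem:spectrum} therefore shows that $\beta^k$ is a Pisot number for all large $k$. In particular, $\beta$ is an algebraic integer. If $\beta'\ne\beta$ is a conjugate of $\beta$, then $(\beta')^k=\beta^k$ cannot hold for two consecutive values of $k$. Hence, for some large $k$ the number $(\beta')^k$ is a conjugate of the Pisot number $\beta^k$ different from $\beta^k$. This gives $|\beta'|<1$ and proves (\ref{it:d1}).

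Let $\Lambda$ be a $p$-coherent self-affine Delone set. If $S+t\subset\bigcup_iD_{i1}^{(k)}$, then the $k$-th iterate of \eqref{eq:substitution} shows that $t+Q^k\Lambda_1\subset\Ret(S)$. By Corollary~\ref{cor:rescale} the relatively dense set $\Lambda_1$ is $2$-separated, {\it i.e.}, it is a Meyer set. Now (\ref{it:d2}) follows from Lemma~\ref{lem:plunnecke}~(\ref{it:p2}).

Finally, let $\Lambda$ be repetitive, of finite local complexity, and uniformly $p$-coherent. By Proposition~\ref{prop:return}~(\ref{it:r2}) there is $S$ such that $\Ret(S)$ is $2$-separated. As this set is relatively dense, it is a Meyer set. For $\lambda\in S$ we have $\lambda+\Ret(S)\subset\Lambda$, and Lemma~\ref{lem:plunnecke}~(\ref{it:p2}) yields (\ref{it:d3}).
\end{proof}

The following example shows that $p$-coherence obeys neither interpolation nor duality in the exponent.

\begin{example}
Let $s\ge1$ be an integer and put $\theta=s+\frac32$. This number is not an algebraic integer, and $s+1\le\theta<s+2$. By Theorem~\ref{thm:main} the set $\Lambda_\theta$ is $p$-coherent exactly for
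\[
p\in\{2,4,\ldots,2s\}.
\]
For instance, the sums of distinct powers of $7/2$ satisfy \eqref{eq:coherent} with a constant weight for $p=2$ and $p=4$. For $p=3$ and $p=4/3$ the same estimate fails for every choice of $K$ and $\omega$.
\end{example}

\section{Final remarks and open questions}

Our results depend on the presence of large sumsets in $\Lambda$ and do not give a characterization of arbitrary $p$-coherent sets. Already for the finite sums of distinct terms of a sequence $(t_k)$ with $t_{k+1}/t_k\to\infty$ we do not know the answer. Here the approximate relations become longer and longer, so one would need the order of magnitude of the best constant $\kappa(p,s)$ in Lemma~\ref{lem:coefficient} for $s\to\infty$, together with a matching sufficient condition.

By Proposition~\ref{prop:digits}, the set of exponents for which a digit system is $p$-coherent is either $[1,\infty]$ or a finite, possibly empty, initial segment of the positive even integers. It would be interesting to know which sets of exponents occur for general sets of frequencies.

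In Theorem~\ref{thm:dense}~(\ref{it:d3}) the weight is constant. Without self-similarity we cannot rescale relations, and for an arbitrary weight we only have the weaker conclusion of Proposition~\ref{prop:return}~(\ref{it:r1}). We leave open which repetitive sets of finite local complexity are $p$-coherent with an unbounded weight. A natural first case is given by the tilings of the line that arise from a primitive substitution when the lengths of the tiles are chosen freely.

\end{document}
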